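\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[superscript]{cite}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Time-Dependent Transport through a Mesoscopic Structure\\
at Arbitrary Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain a convergent expansion, valid at all times, for the nonlinear
current through a small driven region with interactions of any strength. The
leads are taken in the wide-band limit and at any nonzero temperature. Provided
that the region would drain into empty leads, we prove that it forgets its past
exponentially, at a rate that is uniform over driving of bounded amplitude.
Neither the interaction nor the tunneling is assumed weak. It follows that a
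dc-bias produces a unique steady current, analytic in the interaction strength,
that an ac-bias produces a unique current with the period of the drive, and
that the ``ringing'' after a voltage pulse always dies out exponentially.
\end{abstract}

\noindent PACS numbers: 73.23.-b, 73.63.Kv, 05.60.Gg
\bigskip

A small conductor attached to large contacts is expected to forget how it was
prepared. Steady-state current formulas\cite{mw} take this for granted, as does
the practice of switching on the tunneling in the distant past. In the time
domain the question is also a practical one, since a train of pulses measures
the response to a single pulse only if each is forgotten before the next
arrives. For non-interacting electrons the memory time is set by the resonance
width. Strong interactions generate much longer times, such as the inverse Kondo
temperature, and approximate treatments have even produced persistent
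oscillations and multiple steady states.\cite{approx}

Wingreen, Jauho, and Meir\cite{wjm} expressed the time-dependent current through
an interacting region in terms of local Green functions, and evaluated it
exactly for one non-interacting level. Their formula has since been derived
rigorously,\cite{negf} and exact solutions have been found for many
non-interacting levels,\cite{multi} for leads of finite bandwidth,\cite{mwg} and
at a special point of the Kondo model.\cite{sh} For general interactions,
however, control of long times has required a small parameter. Relaxation has
been proved for weak tunneling,\cite{weak} for weak interactions,\cite{fmu,cmp}
and order by order in perturbation theory.\cite{da} At strong interaction, the
long-time Keldysh series is resummed on the assumption that no singularity in
the complex coupling obstructs the continuation.\cite{resum} Rigorous algorithms
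exist for finite times, but their cost grows with the time, and a recent analysis
notes the lack of any bound on the equilibration time in the Kondo
regime.\cite{algo}

In this letter, we remove the need for a small parameter when the leads have a
wide band and a nonzero temperature. A general bound, Eq.~(\ref{eq:main}), shows
that all local Green functions lose their dependence on the past exponentially.
The mechanism is that a thermal lead is exactly a statistical mixture of states
in which, from time to time, almost no electrons arrive at the relevant
energies. During such a lull the region empties, whatever its
interactions.\cite{ideas} The bound is then used to obtain the interacting
current with an error that is uniform in time, Eq.~(\ref{eq:series}), and to
prove the analyticity needed for resummation. Finally, we apply it to pulse
trains and to an ac-bias.

The model is that of Ref.~\citen{wjm} with couplings independent of energy. The
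region has $N$ levels, spin included, with annihilation operators
$d=(d_1,\dots,d_N)$, and the leads have $M$ channels $\alpha$ in all. We set
$\hbar=k_B=1$ and measure energies in each channel from its chemical potential.
The field
$b_\alpha(t)=\int d\epsilon\,e^{-i\epsilon t}c_\alpha(\epsilon)/\sqrt{2\pi}$
annihilates the electron that reaches the region at time $t$, and
$\{b_\alpha(t),b^\dagger_{\alpha'}(t')\}=\delta_{\alpha\alpha'}\delta(t-t')$. In
the interaction picture of the leads the Hamiltonian is
\begin{equation}
H(t)+\sum_{\alpha,n}\bigl[\lambda_{\alpha n}(t)\,b_\alpha^\dagger(t)\,d_n
+{\rm h.c.}\bigr],\qquad
\lambda_{\alpha n}(t)=\sqrt{2\pi\rho_\alpha}\,V_{\alpha n}(t)\,
e^{i\int^t(\mu_\alpha+\Delta_\alpha)},
\label{eq:H}
\end{equation}
where $H(t)$ acts on the region alone, $\rho_\alpha$ is the density of states,
$V_{\alpha n}$ the hopping amplitude, and $\Delta_\alpha(t)$ the energy shift due
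to the bias. The total elastic coupling is the matrix
$\Gamma(t)=\lambda^\dagger(t)\lambda(t)$. For a wave packet $g$ we write
$b(g)=\sum_\alpha\int dt\,g_\alpha^*(t)b_\alpha(t)$, an operator whose norm is
the $L^2$ norm $\|g\|$. The leads are prepared in the Gaussian state $\sigma$
with $\sigma(b^\dagger(g)b(g))=\langle g,Fg\rangle$. Here $F$ multiplies
$\hat g_\alpha(\epsilon)=\int dt\,e^{i\epsilon t}g_\alpha(t)/\sqrt{2\pi}$ by the
Fermi function $f_\alpha(\epsilon)=1/(e^{\epsilon/T_\alpha}+1)$. Initial states
of the region commute with fermion parity.

We make three assumptions.
\begin{enumerate}
\item[(i)] \emph{Bounded driving.} $H(t)$ is Hermitian, number conserving, and
piecewise continuous. As a normal-ordered polynomial in $d^\dagger$ and $d$, its
coefficients have absolute values summing to at most $E$. Also
$\|\lambda(t)\|\le\lambda_0$ and
$\|\lambda(t)-\lambda(t')\|\le\lambda_1|t-t'|$. Sudden jumps of bias and gate
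voltages are allowed.
\item[(ii)] \emph{Nonzero temperature.} Every lead has $T_\alpha\ge T>0$.
\item[(iii)] \emph{Draining.} If the leads were empty, the mean number of
electrons left in the region after a time $\ell$ would be at most $\nu(\ell)$,
for every starting time and initial state, with $\nu(\ell)\to0$ as
$\ell\to\infty$.
\end{enumerate}
None of the constants has to be small. Some condition like (iii) is necessary,
since a level cut off from the leads keeps its occupation forever.

The wide-band evolution can be defined without a cutoff. For $H=0$, the
Heisenberg evolution from $t'$ to $t$ is the canonical
transformation\cite{inout}
\begin{equation}
\Phi^0_{t',t}(d)=S(t,t')\,d-i\int_{t'}^t ds\,S(t,s)\lambda^\dagger(s)\,b(s),
\label{eq:free}
\end{equation}
where $\partial_tS(t,s)=-\frac12\Gamma(t)S(t,s)$ and $S(s,s)=1$. It sends $b(s)$
to $b(s)-i\lambda(s)\Phi^0_{t',s}(d)$ for $t'<s<t$ and leaves the other lead
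fields unchanged. The full evolution is
\begin{equation}
\Phi_{t',t}(A)=W^{-1}\,\Phi^0_{t',t}(A)\,W,\qquad
W={\rm T}\exp\Bigl[-i\int_{t'}^t ds\,\Phi^0_{t',s}(H(s))\Bigr].
\label{eq:Phi}
\end{equation}
The maps $\Phi$ preserve products, adjoints, and norms, and compose as
$\Phi_{t'',t}=\Phi_{t'',t'}\Phi_{t',t}$. Since $W$ is even, $\Phi_{t',t}$ fixes
$b(g)$ whenever $g$ vanishes on $[t',t]$. Let $\cB_t$ be the $C^*$-algebra
generated by the electrons still to arrive at time $t$, that is, by the $b(g)$
with $g$ supported after $t$. Let $\cA_t$ be generated by $\cB_t$ and the $d_n$.
Then $\Phi_{t',t}$ maps $\cA_t$ into $\cA_{t'}$. Any correlation function of the
region at times after $t$ is the expectation of an element of $\cA_t$.

Equations (\ref{eq:free}) and (\ref{eq:Phi}) give, in integrated form, the
Langevin equation
\begin{equation}
\partial_t\Phi_{t',t}(d)=-i\,\Phi_{t',t}([d,H(t)])
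-\tfrac12\Gamma(t)\,\Phi_{t',t}(d)-i\lambda^\dagger(t)b(t).
\label{eq:langevin}
\end{equation}
With empty leads the last term annihilates the state. Because $H$ conserves
number, $\partial_t\langle d^\dagger d\rangle=-\langle d^\dagger\Gamma d\rangle$.
Assumption (iii) therefore holds for \emph{every} interaction if
$\Gamma(t)\ge\Gamma_0>0$, with $\nu(\ell)=Ne^{-\Gamma_0\ell}$. This covers the
driven Anderson model at any $U$. It also holds for Hubbard chains contacted only
at their ends, and for leads with Lorentzian bands.\cite{chains}

For the current we use Eq.~(6) of Ref.~\citen{wjm}. In the wide-band limit its
energy integral can be done, leaving
\begin{equation}
J_L(t;t_0)=e\Tr\bigl\{\Gamma^L(t,t)\,[\tfrac12+i{\bf G}^<(t,t)]\bigr\}
+e\int_{t_0}^t dt'\,
\frac{T_L\,\re\Tr\{\Gamma^L(t',t)\,{\bf G}^r(t,t')\}}{\sinh\pi T_L(t-t')},
\label{eq:J}
\end{equation}
where $t_0$ is the starting time and
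$\Gamma^L(t',t)=\lambda_L^\dagger(t')\lambda_L(t)$ involves the left channels
only. The function $-iG^<_{nm}(t,t)$ is the expectation at time $t$ of
$d_m^\dagger d_n$. The function $iG^r_{nm}(t,t')$ is the expectation at time $t'$
of $\{\Phi_{t',t}(d_n),d_m^\dagger\}\in\cA_{t'}$. By (\ref{eq:free}) and
(\ref{eq:Phi}), this operator differs from $\delta_{nm}$ by $O(t-t')$ in norm, so
the integrand in (\ref{eq:J}) is bounded.

Now consider two copies of the system, prepared in the states
$\rho_1\otimes\sigma$ and $\rho_2\otimes\sigma$ with arbitrary states $\rho_i$ of
the region. Until $t_0$ they undergo arbitrary histories $\Theta_1$ and
$\Theta_2$, by which we mean any $*$-automorphisms that fix $\cB_{t_0}$
pointwise. After $t_0$ they are driven alike, so that the expectation at time $t$
is $\langle A\rangle_i=(\rho_i\otimes\sigma)(\Theta_i\Phi_{t_0,t}A)$. We shall
prove that, under (i)--(iii), for all $t\ge t_0$ and all $A\in\cA_t$,
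\begin{equation}
\bigl|\langle A\rangle_1-\langle A\rangle_2\bigr|
\le4\,\|A\|\,e^{-\gamma(t-t_0)},\qquad \gamma=\gamma_0\,e^{-E_0/T},
\label{eq:main}
\end{equation}
where the positive constants $\gamma_0$ and $E_0$ depend only on $N$, $M$, $E$,
$\lambda_0$, $\lambda_1$, and $\nu$.

Equation (\ref{eq:main}) is our main result. It holds for any interaction, any
bias, and any nonzero temperature, including temperatures below the Kondo scale.
Convergence, without a rate, extends to initial states in which the region and
the leads are correlated.\cite{normal} The proof of (\ref{eq:main}) has four
steps.

First, we show that draining requires only finitely many empty modes. Put
$\delta=1/(48N)$ and choose $\ell\ge1/E$ with $\nu(\ell)\le\delta^2$. Divide time
into windows $I_j=[t_j,t_{j+1})$ with $t_j=t_0+j\ell$, and write
$\Phi_j=\Phi_{t_j,t_{j+1}}$. Divide each window into equal bins of width $\eta$.
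Let $e_k$ be the normalized wave packets that are constant on one bin in one
channel and zero elsewhere. Each window holds $N_b=M\ell/\eta$ of them. For small
enough $\eta$, we claim that
\begin{equation}
\Phi_j(d_n)=R+\sum_{k\in I_j}C_k\,b(e_k),\qquad
\|R\|\le3\delta,\quad\|C_k\|\le1,
\label{eq:drain}
\end{equation}
with $R,C_k\in\cA_{t_j}$.

To see this, note that for $t\in I_j$ the lead wave packet in
$\Phi^0_{t_j,t}(d_n)$ is bounded by $\lambda_0$. Apart from its jump at $t$, it
has Lipschitz constant $\lambda_1+\lambda_0^3/2$ on $I_j$. Replacing it by its bin
averages keeps the operator norm at most one, and changes the operator by at most
\[
\eta'=\bigl[\lambda_0^2\eta+(\lambda_1+\lambda_0^3/2)^2\eta^2\ell\bigr]^{1/2}.
\]
Make this replacement throughout (\ref{eq:Phi}). Monomials in $H$ have degree at
most $2N$, so $W$ remains unitary and changes by at most $2NE\ell\eta'$. We obtain
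an operator $D$, built from the region and the bins of $I_j$, with $\|D\|\le1$
and $\|\Phi_j(d_n)-D\|\le(1+4NE\ell)\eta'$. Fix $\eta$ so that this is at most
$\delta$. Let $P$ project onto the states with all these bins empty. By (iii),
$\Phi_j(d_n)$ has norm at most $\delta$ on states with empty leads. Since $D$ acts
only on the region and the bins, $\|DP\|\le2\delta$. Finally,
$1-P=\sum_kP_{<k}\,b^\dagger(e_k)b(e_k)$, where $P_{<k}$ projects onto the states
with the bins before $k$ empty. This gives (\ref{eq:drain}) with
$R=\Phi_j(d_n)-D+DP$ and $C_k=DP_{<k}b^\dagger(e_k)$.

Second, we smooth the bins. A sharp bin contains states arbitrarily deep in the
Fermi sea, which thermal fluctuations almost never empty, so we filter these out.
With $\Lambda=(128NN_b)^2$ and $\Omega_\alpha=\Lambda(T_\alpha+1/\eta)$, define
\begin{equation}
\hat g_k=(1-r_\alpha)\,\hat e_k,\qquad
r_\alpha(\epsilon)=\frac1{\Omega_\alpha}\int_{\Omega_\alpha}^{2\Omega_\alpha}
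d\epsilon'\,f_\alpha(\epsilon+\epsilon'),
\label{eq:filter}
\end{equation}
where $\alpha$ is the channel of bin $k$. We have
$r_\alpha^2\le e^{-\Lambda}$ for $\epsilon\ge-\Omega_\alpha/2$, and
$|\hat e_k|^2\le2/(\pi\eta\epsilon^2)$. Hence
$\|e_k-g_k\|^2\le e^{-\Lambda}+4/(\pi\Lambda)\le2/\Lambda$.

In time, $r_\alpha$ acts by convolution. At a separation $s\ne0$ the kernel of
$f_\alpha$ has modulus $T_\alpha/(2\sinh\pi T_\alpha|s|)$, and the average over
$\epsilon'$ multiplies this by at most $2/(\Omega_\alpha|s|)$. Since
$x/\sinh x\le2e^{-x/2}$, the kernel of $r_\alpha$ is bounded by
$\eta\,e^{-\pi T|s|/2}/(\Lambda s^2)$. For $k\in I_j$, write
$e_k-g_k=\sum_{m\ge0}h_m$, where $h_0$ is the part after $t_j$ and $h_m$, for
$m\ge1$, is the part in $I_{j-m}$. Using $\int|e_k|\,dt=\sqrt\eta$ and
$\eta\le\ell$, we find $\|h_m\|\le\varepsilon_m$, where
\[
\varepsilon_0=\varepsilon_1=\sqrt{2/\Lambda},\qquad
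\varepsilon_m=\frac{e^{-\pi T\ell(m-1)/2}}{\Lambda(m-1)^2}\quad(m\ge2).
\]
Summing,
\begin{equation}
\sum_{m\ge0}\varepsilon_m\theta^m\le\frac{8}{\sqrt\Lambda}
\qquad\text{for}\quad1\le\theta\le\min(2,e^{\pi T\ell/2}).
\label{eq:tails}
\end{equation}

Take any finite number of consecutive windows. Let $\mathcal G$ map a vector $z$
of coefficients to $\sum_kz_k\chi_kg_k$, where
$\chi_k=e^{-\Omega_\alpha/T_\alpha}$. Then
\begin{equation}
\|e^{-\epsilon/2T_\alpha}\mathcal G\|\le1,\qquad
\mathcal G^\dagger F\mathcal G\ge p\equiv
\frac1{2\pi^2}\exp\Bigl[-2\Lambda-\frac{2\Lambda+\pi}{\eta T}\Bigr].
\label{eq:G}
\end{equation}
Both bounds can be checked one channel at a time. The first follows from
$(1-r_\alpha)^2\le1-f_\alpha(\epsilon+2\Omega_\alpha)
\le e^{(\epsilon+2\Omega_\alpha)/T_\alpha}$ and the orthonormality of the $e_k$.
For the second, keep only $|\epsilon|\le\pi/\eta$. There
$1-r_\alpha\ge\frac12$ and $f_\alpha\ge\frac12e^{-\pi/\eta T}$. The bins lie on a
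grid of spacing $\eta$, and $(\sin x/x)^2\ge4/\pi^2$ for $|x|\le\pi/2$. By
Parseval's identity, this energy interval therefore carries at least $4/\pi^2$ of
the squared norm of $\sum_kz_ke_k$, and the bound follows.

Third, we decompose the thermal state. We claim that
\begin{equation}
\sigma=\sum_\xi{\rm Prob}(\xi)\,\sigma_\xi,\qquad
\sigma_\xi\bigl(b^\dagger(g_k)b(g_k)\bigr)=0
\quad\text{if $k\in I_j$ and $\xi_j=1$}.
\label{eq:mix}
\end{equation}
Here the $\sigma_\xi$ are even states of the leads, and the $\xi_j\in\{0,1\}$ are
\emph{independent} random variables, each equal to one with probability
$q=p^{N_b}$. A window with $\xi_j=1$ is a lull.

To construct the mixture, add a fictitious fermion $a_k$, which we call a flag,
for each bin. Let $\mathcal R(g,z)=F^{1/2}(g+\mathcal Gz)$. Since
$F^{1/2}=(1-F)^{1/2}e^{-\epsilon/2T_\alpha}$, the first bound in (\ref{eq:G})
gives
\[
\mathcal R\mathcal R^\dagger
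=F+F^{1/2}\mathcal G\mathcal G^\dagger F^{1/2}\le1.
\]
Thus $0\le\mathcal R^\dagger\mathcal R\le1$, and there is a number-conserving
Gaussian state $\tilde\sigma$ of leads and flags with this correlation
matrix.\cite{br} Its restriction to the leads is $\sigma$. The mode
$\chi_kb(g_k)-a_k$ lies in the kernel of $\mathcal R$, so it is empty. By the
Cauchy--Schwarz inequality,
$\chi_k\tilde\sigma(Ab(g_k))=\tilde\sigma(Aa_k)$ for all $A$.

Now measure the flags. The projector $\Pi$ onto an outcome commutes with all lead
operators, so $\sigma$ is the average of the conditional states
$\tilde\sigma(\Pi\,\cdot)/\tilde\sigma(\Pi)$. If flag $k$ is found occupied, then
$\Pi a_k=0$. Consequently $\tilde\sigma(\Pi Ab(g_k))=0$ for every lead operator
$A$, and the mode $g_k$ is exactly empty.

The flags alone have the correlation matrix
$K=\mathcal G^\dagger F\mathcal G\ge p$. By Wick's theorem, any set of flags is
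occupied with probability equal to the corresponding principal minor of $K$.
Conditioning on the first flag being occupied or empty replaces $K$, on the
remaining flags, by
\[
K_{kl}-\frac{K_{k1}K_{1l}}{K_{11}}\qquad\text{or}\qquad
K_{kl}+\frac{K_{k1}K_{1l}}{1-K_{11}},
\]
respectively. Both matrices are again at least $p$, the first because it is a
Schur complement. Whatever the earlier outcomes, all flags of $I_j$ are therefore
occupied with some conditional probability $q_j\ge q$. When they are, set
$\xi_j=1$ with probability $q/q_j$, using a fresh coin. In all other cases set
$\xi_j=0$. Then $\xi_j=1$ has probability $q$ given any past, so the $\xi_j$ are
independent. Averaging the conditional states at fixed $\xi$ gives
(\ref{eq:mix}).

Fourth, we show that each lull shrinks the difference between the two copies.
Fix $\xi$ and define, on $\cA_{t_j}$, the linear functional
\[
X_j(A)=(\rho_1\otimes\sigma_\xi)(\Theta_1\Phi_{t_0,t_j}A)
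-(\rho_2\otimes\sigma_\xi)(\Theta_2\Phi_{t_0,t_j}A).
\]
Let $x_j$ be its norm, and put $x_j=2$ for $j<0$. Since $X_{j+1}=X_j\Phi_j$, we
always have $x_{j+1}\le x_j\le2$. Moreover, $X_j$ vanishes on $\cB_{t_j}$, because
the two copies have the same incoming electrons.

Suppose that $\xi_j=1$ and $k\in I_j$. For $A\in\cA_{t_j}$ we then have
\begin{equation}
|X_j(A\,b(e_k))|\le\|A\|\sum_{m\ge0}\varepsilon_m\,x_{j-m}.
\label{eq:b}
\end{equation}
Indeed, $b(e_k)$ is fixed by $\Theta_i\Phi_{t_0,t_j}$, so it acts directly on the
initial state. There we insert $b(e_k)=b(g_k)+\sum_mb(h_m)$, and $b(g_k)$ drops
out by (\ref{eq:mix}). For $m\le j$, the operator $b(h_m)$ is fixed by
$\Theta_i\Phi_{t_0,t_{j-m}}$. Its contribution is therefore
$X_{j-m}\bigl(\Phi_{t_{j-m},t_j}(A)\,b(h_m)\bigr)$, which is at most
$\|A\|\varepsilon_mx_{j-m}$ in modulus. For $m>j$, each of the two copies
contributes at most $\|A\|\varepsilon_m$. This proves (\ref{eq:b}). Combined with
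(\ref{eq:drain}), it shows that for $A\in\cA_{t_{j+1}}$,
\begin{equation}
|X_{j+1}(A\,d_n)|\le\|A\|\Bigl[3\delta\,x_j
+N_b\sum_{m\ge0}\varepsilon_mx_{j-m}\Bigr].
\label{eq:Ad}
\end{equation}
The adjoint argument gives the same bound for $X_{j+1}(d_n^\dagger A)$.

A general $A\in\cA_{t_{j+1}}$ reduces to operators of these two forms. Let
$\pi_0$ project onto the empty region. Normal ordering in $d$ shows that
$\pi_0A\pi_0=\pi_0B$ for some $B\in\cB_{t_{j+1}}$, and
$\|B\|=\|\pi_0B\|\le\|A\|$. The operator $A'=A-B$ satisfies
$X_{j+1}(A')=X_{j+1}(A)$ and $\|A'\|\le2\|A\|$. Since $\pi_0A'\pi_0=0$,
\[
A'=A'(1-\pi_0)+(1-\pi_0)A'\pi_0,\qquad
1-\pi_0=\sum_nd_n^\dagger d_n\prod_{n'<n}d_{n'}d_{n'}^\dagger .
\]
Thus $A'$ is a sum of $2N$ terms covered by (\ref{eq:Ad}) or its adjoint. Whether
or not $I_j$ is a lull, we conclude that
\begin{equation}
x_{j+1}\le(1-\xi_j)\,x_j+\xi_j\sum_{m\ge0}w_m\,x_{j-m},\qquad
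w_m=\tfrac14\delta_{m0}+4NN_b\,\varepsilon_m.
\label{eq:renew}
\end{equation}
By (\ref{eq:tails}) and the choice of $\Lambda$, we have
$\sum_mw_m\theta^m\le\frac12$. This applies to all $1\le\theta\le e^{q/2}$,
because $q\le e^{-\pi/\eta T}\le T\ell/\pi$.

Let $z_j$ solve (\ref{eq:renew}) with equality, starting from $z_j=2$ for
$j\le0$. Then $x_j\le z_j$. Unlike $x_j$, the majorant $z_j$ depends only on
$\xi_0,\dots,\xi_{j-1}$, so its mean obeys
\[
\bar z_{j+1}=(1-q)\,\bar z_j+q\sum_{m\ge0}w_m\bar z_{j-m}.
\]
Take $\theta=e^{q/4}$. Since $1-q/2\le1/\theta$, induction gives
$\bar z_j\le2\theta^{-j}$. For $t\in I_j$, the left side of (\ref{eq:main}) is at
most $\|A\|\bar z_j$. This proves (\ref{eq:main}) with $\gamma=q/4\ell$, that is,
with
\begin{equation}
\gamma_0=\frac{(2\pi^2e^{2\Lambda})^{-N_b}}{4\ell},\qquad
E_0=\frac{N_b(2\Lambda+\pi)}{\eta}.
\label{eq:constants}
\end{equation}
For later use, note that $\gamma\le T/4\pi$ and $\gamma\le E/4$.

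We now return to the current. In what follows $C$ denotes constants that depend
only on the bounds in (i)--(iii), and not on the time or on the shape of the
drive. The kernel in (\ref{eq:J}) decays at least as fast as $e^{-\pi T(t-t')}$,
hence faster than $e^{-\gamma(t-t')}$. Apply (\ref{eq:main}) to
$d_m^\dagger d_n$ and, for $t'\ge t_0$, to
$\{\Phi_{t',t}(d_n),d_m^\dagger\}-\delta_{nm}$. For $t'<t_0$, use the decay of the
kernel. It follows that if two drives obey (i)--(iii) and agree after $t_0$, their
currents differ by at most $Ce^{-\gamma(t-t_0)}$. In particular, the limit
$J_L(t)=\lim_{t_0\to-\infty}J_L(t;t_0)$ exists, does not depend on the initial
state of the region, and satisfies
\begin{equation}
|J_L(t)-J_L(t;t_0)|\le C\,e^{-\gamma(t-t_0)}.
\label{eq:Jconv}
\end{equation}

This bound turns perturbation theory into a convergent solution. Write
$H=H_0+H_1$, where $H_0$ is the quadratic part and $\|H_1\|\le E$. Let a tilde
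denote evolution from $t_0$ with $H_1=0$. The part of $\Phi_{t_0,t}(A)$ of order
$k$ in $H_1$ is
\begin{equation}
i^k\!\int_{t_0<s_1<\dots<s_k<t}\!d^ks\;
[\tilde H_1(s_1),[\,\cdots[\tilde H_1(s_k),\tilde A(t)]\cdots]].
\label{eq:dyson}
\end{equation}
Start the region empty, and let $J^{(k)}(t;t_0)$ be the resulting term of order
$k$ in (\ref{eq:J}). By Wick's theorem, it is a finite sum of time integrals of
products of the non-interacting Green functions found in Refs.~\citen{wjm} and
\citen{multi}. Then, for every integer $n\ge1$ and every $t$,
\begin{equation}
\Bigl|\,J_L(t)-\sum_{k=0}^{n}J^{(k)}\Bigl(t;\,t-\frac{n}{15E}\Bigr)\Bigr|
\le C\,e^{-\gamma n/15E}.
\label{eq:series}
\end{equation}

To prove this, put $v=2E(t-t_0)$. The norm of (\ref{eq:dyson}) is at most
$\|A\|v^k/k!$. At zeroth order the anticommutator in ${\bf G}^r(t,t')$ is a
number, so every higher-order term has a vertex between $t'$ and $t$. For
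$k\ge1$, the order-$k$ term of $G^r_{nm}(t,t')$ is therefore at most
\[
\frac{2}{k!}\Bigl[v^k-\bigl(v-2E(t-t')\bigr)^k\Bigr]
\le4E(t-t')\,\frac{v^{k-1}}{(k-1)!}.
\]
The factor $t-t'$ cancels the singularity in (\ref{eq:J}), and so
$|J^{(k)}|\le C[v^k/k!+v^{k-1}/(k-1)!]$. For $t-t_0=n/15E$ we have
$v\le n\exp(-2)$, which gives $v^k/k!\le\exp(-k)$ for $k\ge n$. The omitted orders
thus sum to at most $C\exp(-n)$. Adding (\ref{eq:Jconv}) gives
(\ref{eq:series}). The order needed for a given accuracy grows only as the
logarithm of the inverse error, however long the system has been driven.

The same argument locates the singularities in the interaction strength. Let
$H=H_0+uH_1$, and suppose that (i)--(iii) hold uniformly for $-1\le u\le2$. This
is the case, with a suitable $E$, in all the examples above. Then $J_L(t)$ is
analytic, and bounded uniformly in $t$, in the rectangle
\begin{equation}
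-1<\re u<2,\qquad|\im u|<\gamma/3E.
\label{eq:strip}
\end{equation}

For complex $u$, Eq.~(\ref{eq:Phi}) still preserves products and fixes the same
lead operators. Over a time at most $\ell$, it differs in norm from the evolution
at $\re u$ by at most $e^{2|\im u|E\ell}-1\le q/4$. Compare two starting times in
$[t_0-\ell,t_0]$, and replace the initial bound $2$ on $x_j$ by $4$. In
(\ref{eq:b}), $\varepsilon_m$ acquires a factor $(1+q/4)^m$. Replacing $\Phi_j$ by
its value at $\re u$ costs $qx_j/4$. Hence (\ref{eq:renew}) holds with
$w_m(1+q/4)^m$ in place of $w_m$ and with $qx_j/4$ added. Since
$\theta(1+q/4)\le e^{q/2}$, the induction closes with the factor
$1-q+q/2+q/4\le1/\theta$, and $\bar z_j\le4\theta^{-j}$. Moving the starting time
back in steps of $\ell$, we find that expectations converge exponentially,
uniformly in (\ref{eq:strip}), and stay below $C\|A\|$. In (\ref{eq:J}) the real
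part is continued as half the sum of a term and its adjoint counterpart. The
anticommutator grows at most as $e^{\gamma(t-t')}$, which the kernel overcomes
because $2\gamma<\pi T$. So $J_L(t)$ is a uniform limit of entire functions of
$u$, as claimed.

It follows that the Taylor coefficients of $J_L(t)$ at $u=0$ are the usual Keldysh
coefficients $J^{(k)}(t;-\infty)$. With $\kappa=\gamma/5E$, the substitution
$u=-\kappa\ln(1-y)$ maps the disk $|y|<1-e^{-2/\kappa}$ into (\ref{eq:strip}). The
physical point $u=1$ corresponds to $y=1-e^{-1/\kappa}$, which lies inside the
disk. The Keldysh series re-expanded in $y$ therefore converges geometrically,
uniformly in time. For the current at $T>0$, this establishes the separation from
singularities assumed in Ref.~\citen{resum}. It also excludes any nonequilibrium
phase transition in the current as the interaction is increased.

We turn to the two experiments considered in Ref.~\citen{wjm}, assuming that
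(i)--(iii) hold for the drives involved. A bias applied in the past leaves only a
constant phase in the couplings of each lead. This has no effect, because $\sigma$
is invariant under such phases, as it is under time translations. A constant bias
therefore gives a unique, constant current, with no bistability or hysteresis.

Let $J_0$ and $J_1$ be the steady currents with a rectangular pulse off and on. For
a single pulse of duration $s$, define the excess charge
$Q(s)=\int dt\,[J_L(t)-J_0]$. After either edge of the pulse, the current
approaches the new steady value to within $Ce^{-\gamma t}$, where $t$ is measured
from that edge. Ringing thus decays exponentially at any interaction strength. For
a train of pulses with repeat time $\tau$,
\begin{equation}
\tau\,(J_{\rm dc}-J_0)=Q(s)+O\bigl(e^{-\gamma(\tau-s)}\bigr),\qquad
Q(s)=(J_1-J_0)\,s+{\rm const}+O\bigl(e^{-\gamma s}\bigr).
\label{eq:pulse}
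\end{equation}
The first relation holds because the train and a single pulse at $t=0$ agree from
$t=-(\tau-s)$ to $t=\tau$. Over one period their currents differ by at most
$Ce^{-\gamma(t+\tau-s)}$, and the single-pulse current beyond $\tau$ contributes
$O(e^{-\gamma(\tau-s)})$ to $Q$. For the second, compare the pulse with an upward
step when $t<s$, and with a downward step from the steady state when $t>s$. In the
latter comparison the drives agree after $t=0$, so the error integrates to
$O(e^{-\gamma s})$. The independence of successive pulses, which underlies the
proposed dc measurement of ringing,\cite{wjm} is thereby proved for interacting
regions.

For an ac-bias of frequency $\omega$, a shift of time by $2\pi/\omega$ changes the
drive only by constant phases in the leads. Since $J_L(t)$ does not depend on the
starting time,
\begin{equation}
J_L(t+2\pi/\omega)=J_L(t),
\label{eq:ac}
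\end{equation}
and every initial state of the region locks onto this current exponentially.
Interactions may reshape the harmonics within a period. They cannot sustain period
doubling, an incommensurate oscillation, or two different periodic responses.

In conclusion, a finite interacting region that drains into wide-band leads loses
its memory exponentially at every nonzero temperature (\ref{eq:main}). Its
time-dependent current is given, at any interaction strength and for all times, by
a convergent expansion in non-interacting Green functions (\ref{eq:series}), and
is analytic in the interaction (\ref{eq:strip}). The rate (\ref{eq:constants}) is
only a lower bound. Since it relies on rare lulls, it is extremely small, and it
should not be read as an estimate of an actual relaxation rate or of the orders
needed in practice. The proof gives no information at $T=0$, and it does not cover
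leads with band edges, which the weak-interaction results of Ref.~\citen{cmp} do
allow. Finding the true dependence of the rate on temperature, and treating
general leads, remain open problems.

\begin{thebibliography}{99}

\bibitem{mw} Y. Meir and N. S. Wingreen, Phys. Rev. Lett. {\bf 68}, 2512 (1992).

\bibitem{approx} S. Kurth, G. Stefanucci, E. Khosravi, C. Verdozzi, and
E. K. U. Gross, Phys. Rev. Lett. {\bf 104}, 236801 (2010); E. Khosravi
{\it et al.}, Phys. Rev. B {\bf 85}, 075103 (2012). These works use leads of
finite bandwidth. For a model with phonons, E. Y. Wilner {\it et al.}, Phys.
Rev. B {\bf 88}, 045137 (2013), find that a steady state, if it exists, is
independent of the electronic preparation.

\bibitem{wjm} N. S. Wingreen, A.-P. Jauho, and Y. Meir, Phys. Rev. B {\bf 48},
8487 (1993). A longer account is A.-P. Jauho, N. S. Wingreen, and Y. Meir, Phys.
Rev. B {\bf 50}, 5528 (1994). Equation numbers refer to the first paper.

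\bibitem{negf} H. D. Cornean, V. Moldoveanu, and C.-A. Pillet, Ann. Henri
Poincar\'e {\bf 19}, 411 (2018); arXiv:1707.03524.

\bibitem{multi} G. Stefanucci and C.-O. Almbladh, Phys. Rev. B {\bf 69}, 195318
(2004); R. Tuovinen, E. Perfetto, G. Stefanucci, and R. van Leeuwen, Phys. Rev. B
{\bf 89}, 085131 (2014); M. Ridley, A. MacKinnon, and L. Kantorovich, Phys. Rev. B
{\bf 91}, 125433 (2015).

\bibitem{mwg} J. Maciejko, J. Wang, and H. Guo, Phys. Rev. B {\bf 74}, 085324
(2006).

\bibitem{sh} A. Schiller and S. Hershfield, Phys. Rev. Lett. {\bf 77}, 1821
(1996).

\bibitem{weak} V. Jak\v{s}i\'c and C.-A. Pillet, Commun. Math. Phys. {\bf 226},
131 (2002); W. De Roeck and A. Kupiainen, Commun. Math. Phys. {\bf 305}, 797
(2011). For a recent survey see J. Derezi\'nski, V. Jak\v{s}i\'c, and
C.-A. Pillet, arXiv:2601.20373.

\bibitem{fmu} J. Fr\"ohlich, M. Merkli, and D. Ueltschi, Ann. Henri Poincar\'e
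{\bf 4}, 897 (2003); V. Jak\v{s}i\'c, Y. Ogata, and C.-A. Pillet, Ann. Henri
Poincar\'e {\bf 8}, 1013 (2007).

\bibitem{cmp} H. D. Cornean, V. Moldoveanu, and C.-A. Pillet, Commun. Math. Phys.
{\bf 331}, 261 (2014). This is the closest earlier result. It proves the existence
of a steady state independent of the preparation, and gives a convergent expansion
of its Green functions, for sufficiently small interaction.

\bibitem{da} B. Doyon and N. Andrei, Phys. Rev. B {\bf 73}, 245326 (2006), treat
the Kondo model to all orders and raise the nonperturbative question.

\bibitem{resum} R. E. V. Profumo, C. Groth, L. Messio, O. Parcollet, and
X. Waintal, Phys. Rev. B {\bf 91}, 245154 (2015); C. Bertrand, S. Florens,
O. Parcollet, and X. Waintal, Phys. Rev. X {\bf 9}, 041008 (2019). We take the
idea of a conformal resummation from these works.

\bibitem{algo} A. Trowbridge, arXiv:2612.39674; see also J. Thoenniss,
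I. Vilkoviskiy, and D. A. Abanin, arXiv:2409.08816. With specially prepared baths,
impurity dynamics is computationally universal: S. Arunachalam {\it et al.},
arXiv:2610.02130.

\bibitem{ideas} Forgetting through rare resetting events is Doeblin's idea for
Markov chains; see S. P. Meyn and R. L. Tweedie, {\sl Markov Chains and Stochastic
Stability} (Springer, London, 1993). Loss of memory in quantum systems fed by a
stream of inputs was studied by B. K\"ummerer and H. Maassen, Infin. Dimens. Anal.
Quantum Probab. Relat. Top. {\bf 3}, 161 (2000), and by D. Kretschmann and
R. F. Werner, Phys. Rev. A {\bf 72}, 062323 (2005). The conditioning of
determinantal probabilities used in the third step is standard; see R. Lyons,
Publ. Math. IH\'ES {\bf 98}, 167 (2003).

\bibitem{inout} C. W. Gardiner and M. J. Collett, Phys. Rev. A {\bf 31}, 3761
(1985); for fermions, C. W. Gardiner, Opt. Commun. {\bf 243}, 57 (2004).

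\bibitem{chains} Suppose that the levels fall into layers $d^{(1)},d^{(2)},\dots$
with $d^\dagger\Gamma d\ge\Gamma_0\,d^{(1)\dagger}d^{(1)}$. Suppose also that, for
every layer but the last, $[d^{(j)},H]$ equals $v_jd^{(j+1)}$, with $v_j$ a fixed
injective matrix, plus terms ending on the right in an annihilator from layers
$1,\dots,j$. Let $\Psi$ be a state with empty leads and put
$y(t)=\Phi_{t',t}(d)\Psi$. By (\ref{eq:langevin}), $y$ is uniformly Lipschitz and
$\int\|\lambda y\|^2dt\le N$. Any period of length $\ell$ thus contains a unit
interval on which $\lambda y$, and hence $y^{(1)}$, is uniformly $o(1)$ as
$\ell\to\infty$. If the first $j$ layers are $o(1)$ on that interval, integrating
(\ref{eq:langevin}) for $y^{(j)}$ over a subinterval of length $\zeta$ gives
$\|v_jy^{(j+1)}\|\le O(\zeta)+o(1)/\zeta$. So the next layer is $o(1)$ as well.
Since $\|y\|^2=\langle d^\dagger d\rangle$ never increases, (iii) follows. This
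covers chains with fixed nonzero nearest-neighbor hopping, density-density
interactions, and arbitrary bounded gate voltages. A Lorentzian channel is
equivalent to one non-interacting level attached to a wide band. These levels are
added to the region as its first layer, and (iii) holds for every interaction if
their hopping matrix to the original levels is fixed and injective. A similar
layer-by-layer argument appears in D. Burgarth and V. Giovannetti, Phys. Rev. Lett.
{\bf 99}, 100501 (2007).

\bibitem{normal} Let $\sigma_0$ be the product of $\sigma$ and the normalized trace
on the region. Consider any initial state given by a density matrix in the GNS
space of $\sigma_0$, the class used in Ref.~\citen{cmp} to treat partitioned and
partition-free preparations together. For even $A_t\in\cA_t$ with $\|A_t\|\le1$,
its expectation of $\Phi_{t_0,t}(A_t)$ approaches that in $\sigma_0$ as
$t\to\infty$. It suffices to show that every weak limit point $Z$ of these
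operators is a number. Let $Y$ be an even Hermitian polynomial in the $d_n$, in
$b(g)$'s with $g$ vanishing after some $t'>t_0$, and in their adjoints. Then
$e^{ixY}\Phi_{t_0,t'}(\cdot)e^{-ixY}$ is an allowed history up to $t'$, so
(\ref{eq:main}) gives $\sigma_0(e^{ixY}Ze^{-ixY})=\sigma_0(Z)$ for real $x$. Hence
$\sigma_0(YZ)=\sigma_0(ZY)$. For odd $Y$ both sides vanish, and by density the
identity holds for all $Y$. For a faithful normal state, this identity holds
exactly when $Z$ is fixed by the modular group [M. Takesaki, {\sl Theory of
Operator Algebras II} (Springer, Berlin, 2003), Theorem VIII.2.6]. Here that group
fixes $d$ and multiplies $c_\alpha(\epsilon)$ by $e^{ix\epsilon/T_\alpha}$. The
lead spectrum is continuous, so the only fixed operators are those of the region.
Thus $Z$ is an even operator of the region. By (\ref{eq:main}) it has the same
expectation in every state $\rho$, so it is a number.

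\bibitem{br} Every one-particle operator between $0$ and $1$ is the correlation
matrix of a unique gauge-invariant Gaussian state; see O. Bratteli and
D. W. Robinson, {\sl Operator Algebras and Quantum Statistical Mechanics 2}
(Springer, Berlin, 1997), Sec.~5.2.

\end{thebibliography}

\end{document}
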